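\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title[Global stability of phase transition steady states]{Global stability of phase transition steady states of arbitrary amplitude for a hyperbolic-parabolic model of vascular networks}
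\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a hyperbolic-parabolic model of vascular network formation on the half line, with zero momentum and a prescribed chemical concentration at the boundary. Hong, Peng, Wang and Zhu proved that its phase transition steady state is asymptotically stable if the amplitude is small and the perturbation is small, smooth and of zero mass. We prove that the steady state attracts every finite-energy weak solution. The amplitude of the steady state and the size and mass of the perturbation are arbitrary, and vacuum is allowed. Their convexity assumption is replaced by a weaker condition. For $p=K\rho^\gamma$, $\gamma\ge2$, this condition is necessary and sufficient, and we construct global weak solutions for large bounded data. For integrable perturbations we identify a Gaussian leading term, which gives the optimal decay rate. Small smooth perturbations of a steady state without vacuum, of any amplitude, yield classical solutions that converge uniformly, again at the optimal rate.
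\end{abstract}
\maketitle

\section{Introduction}

Endothelial cells scattered on a gel migrate, aggregate and eventually join into a network of capillary-like cords. In \cite{Gamba,Ambrosi} this process is described by treating the cells as a compressible fluid, slowed by friction and driven by the gradient of a chemical that the cells release. On the half line $\R_+=(0,\infty)$ the model reads
\begin{equation}\label{sys}
\begin{cases}
\rho_t+m_x=0,\\
m_t+\big(\frac{m^2}{\rho}+p(\rho)\big)_x=\mu\rho\phi_x-\alpha m,\\
\phi_t=\phi_{xx}+a\rho-b\phi.
\end{cases}
\end{equation}
Here $\rho\ge0$, $m=\rho u$ and $p(\rho)$ are the density, momentum and pressure of the cells, $\phi$ is the chemical concentration, and $a,b,\alpha,\mu>0$. We impose
\begin{equation}\label{ibc}
m(0,t)=0,\qquad \phi(0,t)=\phi_-,\qquad (\rho,m,\phi)|_{t=0}=(\rho_0,m_0,\phi_0).
\end{equation}
The far field state is $(\rho_+,0,\phi_+)$, where $\rho_+>0$ and $a\rho_+=b\phi_+$.

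Much of the stability theory for this model uses the condition
\begin{equation}\label{convex}
p\in C^3(0,\infty),\qquad p'(\rho)>\frac{a\mu}{b}\rho\quad\text{for all }\rho>0,
\end{equation}
or its local version. Small smooth perturbations of constant states in the whole space are treated in \cite{DS,LPW1,CHS,CWW}. Weak diffusion waves are shown to be stable on the line in \cite{LPW2}, and on the half line, with other boundary conditions, in \cite{Zhang}. Steady states with vacuum are constructed in \cite{BCR}, and locally stable steady states of a Dirichlet problem are found in \cite{PZ}. Smooth solutions can form shocks \cite{Lee}, so a theory for large data has to deal with weak solutions.

The closest work is that of Hong, Peng, Wang and Zhu \cite{HPWZ}. Under \eqref{convex} they constructed a monotone steady state $(\bar\rho,0,\bar\phi)$ of \eqref{sys}--\eqref{ibc} without vacuum, called a phase transition steady state. Their Theorem 2.2 gives its asymptotic stability, without a rate, under three restrictions. The amplitude $|\phi_--\phi_+|$ is small. The perturbation is small in high Sobolev norms. Finally, $\rho_0-\bar\rho$ has a small antiderivative in $H^3$, which has to vanish at $x=0$ (see \cite[Section 4.1]{HPWZ}). We are not aware of a later result that removes any of these restrictions.

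The aim of this paper is to remove all three, to find the optimal rate, and to identify the condition on $p$ that global stability needs. Put $p_+=p(\rho_+)$ and
\[
h(\rho)=\int_{\rho_+}^\rho\frac{p'(s)}s\dd s,\qquad G(\rho)=\int_{\rho_+}^\rho h(s)\dd s,\qquad W(\rho)=G(\rho)-\frac{a\mu}{2b}(\rho-\rho_+)^2 .
\]
To make sense of finite-energy weak solutions we assume
\begin{equation}\label{P}
p\in C[0,\infty)\cap C^2(0,\infty),\qquad p(0)=0,\qquad p'>0\text{ on }(0,\infty),\qquad p\le C(1+G).
\end{equation}
Then $G=\rho h-p+p_+$ is continuous on $[0,\infty)$, and $G(0)=p_+$. The inequality in \eqref{convex} says that $W''>0$. We only ask that $\rho_+$ be a nondegenerate strict global minimum of $W$:
\begin{equation}\label{G}
W(\rho)\ge \nu_0\min\{1,(\rho-\rho_+)^2\}\quad\text{for all $\rho\ge0$ and some $\nu_0>0$.}
\end{equation}

The proof has three parts. First we complete the square in the energy, as is customary in the gradient theory of phase transitions \cite{Modica}. This shows that the steady state is a global minimizer whatever its amplitude. Next we average the solution over unit time intervals and bound its oscillation by the energy dissipated in the interval. For this we test the momentum equation with an antiderivative of the density. The cancellation involved is the one behind the higher integrability estimates of \cite{LW,Serre}. The averages then solve the stationary equations up to small errors, and we analyse these equations directly, including the region near vacuum. Finally we compare the averages with a solution of the heat equation at the level of antiderivatives. That device is classical for the damped Euler equations; see \cite{HL} for smooth solutions and \cite{HMP} for entropy solutions.

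Section \ref{sec2} contains the statements and Section \ref{sec3} treats the stationary problem. Section \ref{sec4} proves stability in the class of weak solutions. Section \ref{sec5} constructs global weak and classical solutions.

\section{Statement of main results}\label{sec2}

We write $\|\cdot\|$, $\|\cdot\|_k$ and $\|\cdot\|_{L^q}$ for the norms of $L^2(\R_+)$, $H^k(\R_+)$ and $L^q(\R_+)$. An integral with no indicated variable is taken over $x\in\R_+$. The letter $C$ denotes positive constants, and $f\sim g$ means $C^{-1}g\le f\le Cg$. At $\rho=0$ we set $m^2/\rho=0$ if $m=0$, and $m^2/\rho=\infty$ otherwise.

The energy of \eqref{sys} (see \cite{BCR,HPWZ}), normalized at the far field, and its dissipation are
\[
\cF=\int\Big(\frac{m^2}{2\rho}+W(\rho)+\frac{\mu}{2ab}(b\phi-a\rho)^2+\frac{\mu}{2a}\phi_x^2\Big),\qquad
\cD=\int\Big(\alpha\frac{m^2}\rho+\frac\mu a\phi_t^2\Big).
\]
A triple $(\rho,m,\phi)(x)$ is a \emph{finite-energy state} if $\rho\ge0$, $\phi(0)=\phi_-$ and
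\begin{equation}\label{finite}
\|\rho-\rho_+\|+\|\phi-\phi_+\|_1+\|m^2/\rho+G(\rho)\|_{L^1}<\infty .
\end{equation}

\begin{definition}\label{def}
Let $(\rho_0,m_0,\phi_0)$ be a finite-energy state. A \emph{weak solution} of \eqref{sys}--\eqref{ibc} is a triple $(\rho,m,\phi)$ on $\R_+\times(0,\infty)$ with the following properties.
\begin{enumerate}
\item It is a finite-energy state for a.e.\ $t$. For each $T$, the quantity \eqref{finite} is essentially bounded on $(0,T)$ and $\phi_t\in L^2(\R_+\times(0,T))$.
\item The third equation holds a.e., with $\phi|_{t=0}=\phi_0$. The first two equations hold weakly with their initial data. The test functions are $C_c^\infty([0,\infty)^2)$ for the first, which encodes $m(0,t)=0$, and $C_c^\infty((0,\infty)\times[0,\infty))$ for the second.
\item $\cF(t)+\int_s^t\cD\dd\tau\le\cF(s)$ for all $0\le s<t$ outside a null subset of $(0,\infty)$.
\end{enumerate}
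\end{definition}
All statements about a weak solution at time $t$ are understood outside a null set of times.

The stationary problem is
\begin{equation}\label{stat}
p(\bar\rho)_x=\mu\bar\rho\bar\phi_x,\qquad \bar\phi_{xx}+a\bar\rho-b\bar\phi=0,\qquad (\bar\rho,0,\bar\phi)\text{ a finite-energy state}.
\end{equation}
Set $\phi_*=\phi_+-\int_0^{\rho_+}\frac{p'(s)}{\mu s}\dd s\in[-\infty,\phi_+)$. Under \eqref{convex} and $\phi_->\phi_*$, the solution below is that of \cite[Theorem 2.1]{HPWZ}.

\begin{theorem}\label{T1}
Assume \eqref{P} and \eqref{G}. For every $\phi_-\in\R$, problem \eqref{stat} has exactly one distributional solution. It is continuous and monotone, tends to $(\rho_+,\phi_+)$ exponentially, and is the only minimizer of $\cF$. Moreover $\inf\bar\rho>0$ if and only if $\phi_->\phi_*$.
\end{theorem}

From now on let
\[
n=\rho-\bar\rho,\qquad \Phi=\phi-\bar\phi,\qquad \varphi=\int_0^xn\dd x',\qquad E=\cF-\cF[\bar\rho,0,\bar\phi],
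\]
with initial values $n_0,\Phi_0,\varphi_0,E_0$. Let $n_L$ solve
\[
\partial_tn_L=\kappa\,\partial_x^2n_L,\qquad \partial_xn_L(0,t)=0,\qquad n_L|_{t=0}=n_0,\qquad \kappa=\frac1\alpha\Big(p'(\rho_+)-\frac{a\mu}b\rho_+\Big).
\]
Condition \eqref{G} gives $\kappa>0$. The decay will be measured by
\[
\omega(t)=\frac1t\Big(1+\int_0^t\|n_L(\tau)\|^2\dd\tau\Big).
\]
Since $n_0\in L^2$, we always have $\omega(t)\to0$. For $t\ge1$ we have $\omega(t)\le Ct^{1/2-1/q}$ if $n_0\in L^q$ with $1\le q<2$, and $\omega(t)\le C/t$ if $\varphi_0\in L^2$.

The main result is the following.

\begin{theorem}\label{T2}
Assume \eqref{P} and \eqref{G}, let $\phi_-\in\R$, and let $(\rho,m,\phi)$ be any weak solution. Fix $X\ge0$ with $\bar\rho(X)>0$; thus $X=0$ is allowed when $\phi_->\phi_*$.

{\rm(i)} We have
\[
\lim_{t\to\infty}\Big(\|\rho-\bar\rho\|^2+\int\frac{m^2}{\rho}+\|\phi-\bar\phi\|_1^2\Big)=0 .
\]
More precisely, for $t>0$,
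\begin{equation}\label{rate}
E(t)+\|n\|_{L^2(X,\infty)}^2+\int\frac{m^2}\rho+\|\Phi\|_1^2\le C\omega(t),
\end{equation}
where $C$ depends on the solution only through an upper bound for $E_0$.

{\rm(ii)} Suppose that $n_0\in L^1$, and set $M_0=\int n_0$ and $\Gamma(x,t)=M_0(\pi\kappa t)^{-1/2}e^{-x^2/(4\kappa t)}$. Then, as $t\to\infty$,
\begin{gather}
\|n-\Gamma\|^2_{L^2(X,\infty)}+\int\frac{m^2}\rho+\Big\|\Phi-\frac ab\Gamma\Big\|_1^2=o(t^{-1/2}),\label{profile}\\
t^{1/2}E(t)\to\frac{\alpha M_0^2}{\rho_+}\sqrt{\frac{\kappa}{8\pi}}.\label{Elimit}
\end{gather}
\end{theorem}

The next two theorems provide solutions to which Theorem \ref{T2} applies. We call finite-energy data \emph{bounded} if $\rho_0\le C$, $|m_0|\le C\rho_0$ and $|\phi_{0x}|\le C$.

\begin{theorem}\label{T3}
Let $p=K\rho^\gamma$ with $K>0$ and $\gamma\ge2$. For every $\phi_-\in\R$ and all bounded finite-energy data, \eqref{sys}--\eqref{ibc} has a weak solution.
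\end{theorem}

\begin{theorem}\label{T4}
Assume \eqref{P}, \eqref{G}, $p\in C^3(0,\infty)$ and $\phi_->\phi_*$. Put $N(t)=\|n\|_2+\|m\|_2+\|\Phi\|_4$. There are $\delta_0,C>0$ with the following property. Suppose that $N(0)\le\delta_0$ and that the compatibility conditions
\[
m_0=\Phi_0=p(\rho_0)_x-\mu\rho_0\phi_{0x}=\phi_{0xx}+a\rho_0-b\phi_0=0\quad\text{at }x=0
\]
hold. Then \eqref{sys}--\eqref{ibc} has a unique global classical solution with $\inf\rho>0$ and $(n,m,\Phi)\in C([0,\infty);H^2\times H^2\times H^4)$. It satisfies $N(t)\le CN(0)$ and
\begin{equation}\label{smoothrate}
N(t)^2+t^{1/2}\|(n,m,\Phi)(t)\|_{L^\infty}^2\le C\omega(t),\qquad t>0 .
\end{equation}
\end{theorem}

The positivity of $W$ away from $\rho_+$ cannot be dispensed with.

\begin{proposition}\label{sharp}
Assume \eqref{P}, and suppose that $W(\rho_*)\le0$ for some $\rho_*\in[0,\infty)\setminus\{\rho_+\}$. Take $\phi_-=a\rho_*/b$, or any $\phi_-$ if $\inf W<0$. Then for every solution $(\bar\rho,\bar\phi)$ of \eqref{stat} there are bounded finite-energy data from which no weak solution satisfies $\|\rho-\bar\rho\|+\|\phi-\bar\phi\|_1\to0$.
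\end{proposition}

\begin{remark}
Let $p=K\rho^\gamma$ with $\gamma\ge2$. Then $W''$ is nondecreasing, and \eqref{G} is equivalent to $W(0)>0$, that is, to
\begin{equation}\label{threshold}
2bK\rho_+^{\gamma-2}>a\mu .
\end{equation}
So \emph{a globally attracting steady state exists for every $\phi_-$ if and only if \eqref{threshold} holds}. For $\gamma>2$, condition \eqref{convex} always fails. In that case $\phi_*$ can be positive, so that vacuum occurs for positive boundary concentrations.
\end{remark}

\begin{remark}
Theorem \ref{T4} contains \cite[Theorem 2.2]{HPWZ}. Its constants are locally uniform in $\phi_->\phi_*$, and only the values of $p$ near the range of $\bar\rho$ matter. If $p$ satisfies \eqref{convex}, we may change $p'$ into $K\rho$, with $K>a\mu/b$, near $0$ and $\infty$ while keeping \eqref{convex}. After a constant is added to $p$, both \eqref{P} and \eqref{G} hold.

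For the data of \cite{HPWZ}, \eqref{smoothrate} gives the uniform rate $t^{-3/4}$. For $n_0\in L^1$ we obtain $t^{-1/4}$ in $L^2$ and, for classical solutions, $t^{-1/2}$ in $L^\infty$. The last two rates are optimal when $M_0\ne0$, as one sees by restricting \eqref{profile} to $x<\sqrt t$.
\end{remark}

\begin{remark}
For large data we claim neither uniqueness nor uniform convergence of $(\rho,m)$, and existence is proved only for power laws. We do not treat the borderline cases in which $W>0$ away from $\rho_+$ but $W''(\rho_+)=0$ or $\liminf_{\rho\to\infty}W=0$. They do not occur for power laws.
\end{remark}

\section{Stationary problem (Proof of Theorem \ref{T1})}\label{sec3}

\subsection{Reformulation of the energy}\label{sec31}
In this subsection we assume only \eqref{P} and $W\ge0$. For $\rho>\rho_+$, convexity gives $G\le(\rho-\rho_+)h$. Hence $h\ge\frac{a\mu}{2b}(\rho-\rho_+)$ and $p-p_+\ge\rho_+h$ there. With \eqref{P} this yields
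\begin{equation}\label{growth}
\rho\le C(1+p(\rho)),\qquad |p(\rho)-p_+|\le C\big(|\rho-\rho_+|+G(\rho)\big).
\end{equation}
Let $S(\phi)$ be the minimizer of $\rho\mapsto G(\rho)-\mu(\phi-\phi_+)\rho$ on $[0,\infty)$. Thus $S(\phi)=h^{-1}(\mu(\phi-\phi_+))$ for $\phi>\phi_*$, and $S(\phi)=0$ otherwise. The function $S$ is continuous, nondecreasing and $C^2$ on $(\phi_*,\infty)$, and $(p\circ S)'=\mu S$ on $\R$. Define
\begin{align*}
B(\rho,\phi)&=G(\rho)-p_+-\mu(\phi-\phi_+)\rho+p(S(\phi)),\\
U(\phi)&=\frac{\mu b}{2a}\phi^2+W(0)-p(S(\phi)).
\end{align*}
Then $B\ge0$, with equality only at $\rho=S(\phi)$, and $\partial_\phi B=\mu(S(\phi)-\rho)$. Since $W(0)=p_+-\frac{\mu b}{2a}\phi_+^2$, we have
\begin{equation}\label{split}
W(\rho)+\frac\mu{2ab}(b\phi-a\rho)^2=B(\rho,\phi)+U(\phi).
\end{equation}
So $U(\phi)\ge0$ is the minimum of the left side over $\rho$. Put $\Lambda(\phi)=\operatorname{sgn}(\phi-\phi_+)\sqrt{2aU(\phi)/\mu}$. Completing the square gives, for every finite-energy state,
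\begin{equation}\label{square}
\cF=\frac\mu a\int_{\phi_+}^{\phi_-}\Lambda(s)\dd s+\int\Big(\frac{m^2}{2\rho}+B(\rho,\phi)+\frac\mu{2a}\big(\phi_x+\Lambda(\phi)\big)^2\Big).
\end{equation}

We shall also use
\[
G(\rho|s)=\int_s^\rho(\rho-\zeta)\frac{p'(\zeta)}\zeta\dd\zeta,\qquad J(\rho,s)=(p(\rho)-p(s))(\rho-s)\ge0 .
\]
If $S(\phi)>0$, then $B(\rho,\phi)=G(\rho|S(\phi))$. For all $\rho\ge0$,
\begin{equation}\label{GJ}
G(\rho|s)\le\frac{J(\rho,s)}s\quad(s>0),\qquad (\rho-s)^2\le CG(\rho|s)\quad(s\text{ in a compact subset of }(0,\infty)).
\end{equation}
The first bound holds because $|\rho-\zeta|/\zeta\le|\rho-s|/s$ for $\zeta$ between $\rho$ and $s$. The second holds because $G''>0$ and $G$ grows at least quadratically.

\subsection{Existence, monotonicity and decay}
Assume now \eqref{G}. By \eqref{split},
\begin{equation}\label{Ulow}
U(\phi)\ge C^{-1}\min\{1,(\phi-\phi_+)^2\}.
\end{equation}
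Also $U'=\frac\mu a(b\phi-aS)$, so $U$ is $C^3$ near $\phi_+$. Define $\sigma,\lambda>0$ by the first two of the following relations; the third is a consequence:
\begin{equation}\label{consts}
\sigma=S'(\phi_+)=\frac{\mu\rho_+}{p'(\rho_+)},\qquad \lambda^2=b-a\sigma,\qquad \alpha\kappa=\frac{\mu\rho_+\lambda^2}{b\sigma}.
\end{equation}
It follows that $\Lambda\in C^1(\R)$ and that, for $\phi$ in a bounded set,
\begin{equation}\label{Lam}
\Lambda\Lambda'=b\phi-aS(\phi),\qquad |\Lambda(\phi)|\sim|\phi-\phi_+|,\qquad |\Lambda'(\phi)-\lambda|+|S(\phi)-\rho_+|\le C|\phi-\phi_+| .
\end{equation}
Define the steady state by
\begin{equation}\label{ode}
\bar\phi_x=-\Lambda(\bar\phi),\qquad\bar\phi(0)=\phi_-,\qquad \bar\rho=S(\bar\phi).
\end{equation}
By \eqref{Lam} and $(p\circ S)'=\mu S$, this pair solves \eqref{stat}, is monotone and converges exponentially. Its density has a positive lower bound exactly when $\phi_->\phi_*$. By \eqref{square} it is the only minimizer of $\cF$, and
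\begin{equation}\label{E}
E=\int\Big(\frac{m^2}{2\rho}+B(\rho,\phi)+\frac\mu{2a}\big(\phi_x+\Lambda(\phi)\big)^2\Big).
\end{equation}
Any solution of \eqref{stat} is a weak solution with constant $E$. Theorem \ref{T2}(i), whose proof uses only the definition \eqref{ode}, forces $E=0$. This gives uniqueness and proves Theorem \ref{T1}. \qed

\subsection{Coercivity of the energy}

\begin{lemma}\label{Lode}
Let $\ell$ be bounded, with $\|\ell-\lambda\|\le C$. If $z_x+\ell z=f$ on $\R_+$, then
\[
|z(x)|\le Ce^{-\lambda x/2}|z(0)|+C\int_0^\infty e^{-\lambda|x-x'|/2}|f(x')|\dd x'.
\]
If $z\in H^1$ and $z_x-\ell z=f$, the same bound holds without the term containing $z(0)$.
\end{lemma}
\begin{proof}
The integral of $\ell$ over an interval of length $l$ is at least $\lambda l-C\sqrt l\ge\lambda l/2-C$. Now integrate the first equation from $0$ and the second from $\infty$.
\end{proof}

For any $\phi$ with $\|\phi-\phi_+\|_1\le C$, and $\Phi=\phi-\bar\phi$, we get from \eqref{Lam} and \eqref{ode} that
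\begin{equation}\label{ell}
\phi_x+\Lambda(\phi)=\Phi_x+\ell\Phi,\qquad \ell=\int_0^1\Lambda'(\bar\phi+\vartheta\Phi)\dd\vartheta,\qquad \|\ell\|_{L^\infty}+\|\ell-\lambda\|\le C .
\end{equation}

\begin{lemma}\label{Lcoer}
On the set of finite-energy states with $E\le E_0$, the quantity \eqref{finite} is bounded and
\[
\|n\|_{L^2(X,\infty)}^2+\int\frac{m^2}\rho+\|\Phi\|_1^2\le CE .
\]
Moreover $\|n\|\to0$ as $E\to0$.
\end{lemma}
\begin{proof}
The energy bounds $\|\phi_x\|$ and, by \eqref{Ulow}, the measure of $\{|\phi-\phi_+|>1\}$. Hence $\phi$ is bounded, and \eqref{Ulow} bounds $\|\phi-\phi_+\|$. The definition of $\cF$ then bounds the remaining terms of \eqref{finite}.

By \eqref{E}, \eqref{ell} and Lemma \ref{Lode}, $\|\Phi\|_1^2\le CE$. For the estimate of $n$ we may suppose that $E$ is small. On $(X,\infty)$, both $\phi$ and $\bar\phi$ then lie in a compact subset of $(\phi_*,\infty)$, so $n^2\le C(B+\Phi^2)$ by \eqref{GJ}. On $(0,X)$ we use the continuity of $S$ and the bound $(\rho-S(\phi))^2\le\eta+C_\eta B$. The latter holds for every $\eta>0$, by compactness and the quadratic growth of $G$.
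\end{proof}

\subsection{Proof of Proposition \ref{sharp}}
The energy density is the sum of $m^2/2\rho$, $G(\rho)\ge0$ and a quadratic form in $(\rho-\rho_+,\phi-\phi_+,\phi_x)$. By Fatou's lemma, the stated convergence would imply $\cF[\bar\rho,0,\bar\phi]\le\cF(0)$. It therefore suffices to find bounded data whose energy is less than that of any given state. We take $m_0=0$.

Suppose that $W(\rho_1)<0$ for some $\rho_1$. Let $(\rho_0,\phi_0)=(\rho_1,a\rho_1/b)$ on $[1,l]$, and join it linearly to $(\rho_+,\phi_-)$ at $x=0$ and to $(\rho_+,\phi_+)$ on $[l+1,\infty)$. Then $\cF\to-\infty$ as $l\to\infty$.

Otherwise $W\ge0$ and $W(\rho_*)=0$, so \eqref{square} is available. Taking $\rho=\rho_*$ in \eqref{split} gives $|\Lambda(\phi)|\le\sqrt b\,|\phi-\phi_-|$. The only solution of $\phi_x=-\Lambda(\phi)$, $\phi(0)=\phi_-$, is then the constant $\phi_-\neq\phi_+$. Thus the last integral in \eqref{square} is positive for every finite-energy state. On the other hand, let $\phi_0$ move from $\phi_-$ to $\phi_+$ with speed $|\Lambda(\phi_0)|+\eta$ and then stay there, and let $\rho_0=S(\phi_0)$. For these data the integral is at most $\frac\mu{2a}\eta|\phi_--\phi_+|$, which is arbitrarily small. \qed

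\section{Asymptotic stability}\label{sec4}

In this section \eqref{P} and \eqref{G} hold and $(\rho,m,\phi)$ is a weak solution. The constants $C$ may depend on $E_0$.

\subsection{Reformulation of the problem}
We extend $E$ to a nonincreasing function of all $t\ge0$, equal at an exceptional time to its left limit. Put
\[
d(t)=\int_t^{t+1}\cD\dd\tau,\qquad k(x,t)=\int_t^{t+1}\frac{m^2}{\rho}(x,\tau)\dd\tau .
\]
Then
\begin{equation}\label{dint}
d\le E_0,\qquad \int_t^\infty d(t')\dd t'\le E(t),\qquad \int k\le Cd .
\end{equation}
The continuity equation gives $\varphi(\cdot,t)=\varphi_0-\int_0^tm\dd\tau$. Also $\Phi_t-\Phi_{xx}+b\Phi=an$ with $\|n\|\le C$. The $x$-derivative of the Dirichlet heat semigroup maps $L^2$ to $L^\infty$ with norm at most $Ct^{-3/4}$. Hence
\begin{equation}\label{Lip}
\|\phi(t)\|_{W^{1,\infty}}\le C\qquad(t\ge1).
\end{equation}

Fix $0\le\theta\in C_c^\infty(0,1)$ with integral one. For a function $z(x,\tau)$ write
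\[
\av z(x,t)=\int_t^{t+1}\theta(\tau-t)z(x,\tau)\dd\tau,\qquad \tilde z=z-\av z .
\]
In what follows $\tau$ ranges over $[t,t+1]$, and $\theta$ stands for $\theta(\tau-t)$. The averages
\[
r=\av\rho,\qquad c=\av\phi,\qquad P=\av{m^2/\rho+p(\rho)}
\]
satisfy, for each $t$,
\begin{equation}\label{avg}
P_x=\mu rc_x+f,\qquad c_{xx}=bc-ar+g,\qquad c(0)=\phi_-,
\end{equation}
where
\[
f=\int_t^{t+1}(\theta'-\alpha\theta)m\dd\tau+\mu\av{\rho\tilde\phi_x},\qquad g=\av{\phi_\tau}=-\int_t^{t+1}\theta'\phi\dd\tau .
\]

By Lemma \ref{Lcoer}, $P$ and $P_x$ are bounded in $L^1$ on every unit interval, uniformly in $t\ge0$. Hence $P$ is continuous in $x$ and bounded. By \eqref{growth}, $r$ is bounded too, and $|P-p_+|$ is dominated by the sum of an $L^2$ function and an $L^1$ function with bounded norms. Using also the equation for $c$, we obtain
\begin{equation}\label{bounds}
\|(P,r)\|_{L^\infty}+\|P-p_+\|+\|c\|_{W^{2,\infty}}+\|c-\phi_+\|_2\le C .
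\end{equation}
From now on $t\ge1$. Then $\int_t^{t+1}\rho\dd\tau\le\int_{t-1}^{t+1}r\dd t'\le C$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{mk}
\int_t^{t+1}|m|\dd\tau\le Ck^{1/2}.
\end{equation}

\subsection{Estimates of the oscillation}
Put $\delta=\av{J(\rho,r)}=\av{p(\rho)\rho}-\av{p(\rho)}r\in[0,\infty]$.

\begin{lemma}\label{Losc}
For $t\ge1$ we have $\ \av{\|\tilde\phi\|_1^2}+\int\delta+\|f\|^2+\|g\|^2\le Cd$.
\end{lemma}
\begin{proof}
The bound on $g$ is clear. Let $\xi=\tilde\varphi$. Then $\xi_\tau=-m$, $\xi_x=\rho-r$ and $\xi|_{x=0}=0$. By \eqref{mk} and Lemma \ref{Lcoer},
\begin{equation}\label{xi}
|\xi|\le C\min\{k^{1/2},x^{1/2}\},\qquad \|\xi\|_1\le C .
\end{equation}
We have $-\tilde\phi_{xx}+b\tilde\phi=a\xi_x-\phi_\tau+g$, with $\tilde\phi\in H_0^1$. Testing with $\tilde\phi$ gives $\av{\|\tilde\phi\|_1^2}\le Cd$.

Let $\Sigma=m^2/\rho+p(\rho)$ and $0\le\chi\in C_c^\infty(0,\infty)$. Denote mollification in $(x,\tau)$ by a superscript $\eps$. Multiplying the mollified momentum equation by $\theta\chi\xi^\eps$ gives
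\[
\iint\theta\chi\big[\Sigma^\eps\rho^\eps-(m^\eps)^2-\Sigma^\eps r^\eps\big]\dd x\dd\tau
=-\iint\big[(\theta'-\alpha\theta)\chi m^\eps+\theta\chi'\Sigma^\eps+\mu\theta\chi(\rho\phi_x)^\eps\big]\xi^\eps\dd x\dd\tau .
\]
Since $(m^\eps)^2\le\rho^\eps(m^2/\rho)^\eps$, we have $\Sigma^\eps\rho^\eps-(m^\eps)^2\ge p(\rho)^\eps\rho^\eps\ge0$, and Fatou's lemma applies to this part. All the other terms converge, because $r$ and $\xi$ are bounded. By \eqref{bounds}--\eqref{xi},
\[
\int\chi\delta\le C\int\chi k+C\int|\chi'|\min\{k^{1/2},x^{1/2}\}-\mu\int\chi\av{\rho\phi_x\xi}.
\]
Let $\chi$ rise to $1$ on $(1/l,2/l)$ and fall to $0$ on $(l,2l)$. The middle term tends to zero as $l\to\infty$.

Since $\av\xi=0$, we have $\av{\rho\phi_x\xi}=\frac12c_x\av{\xi^2}_x+\av{\rho\tilde\phi_x\xi}$. The first term on the right has integral $-\frac12\int c_{xx}\av{\xi^2}=O(d)$. Therefore
\begin{equation}\label{deltaj}
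\int\delta\le Cd+Cd^{1/2}\|j\|,\qquad j=\av{\rho|\tilde\phi_x|}.
\end{equation}
By \eqref{Lip}, $j\le C\av{|\tilde\phi_x|+|\rho-\rho_+|}\in L^2$. In particular $\int\delta$ is finite.

Fix $L$ with $r\le L-1$. For $\rho>L$ we have $\rho\le CJ(\rho,r)$. Hence $\av{\rho\mathbf 1_{\rho>L}}\le C\min\{1,\delta\}\le C\delta^{1/2}$, and so $j\le L\av{|\tilde\phi_x|}+C\delta^{1/2}$. Inserting this into \eqref{deltaj} gives $\int\delta+\|j\|^2\le Cd$. Finally $|f|\le Ck^{1/2}+\mu j$.
\end{proof}

Put $e=\delta+k$, so that $\int e\le Cd$. For every bounded $s=s(x)\ge0$,
\begin{equation}\label{key}
\av{J(\rho,s)}=\delta+\big(\av{p(\rho)}-p(s)\big)(r-s)\le(P-p(s))(r-s)+Ce .
\end{equation}
We also introduce the total stress
\begin{equation}\label{Pi}
\Pi=P+\frac\mu{2a}(c_x^2-bc^2)-W(0)=P-p(S(c))+\frac\mu{2a}\big(c_x^2-\Lambda(c)^2\big).
\end{equation}
From \eqref{avg}, \eqref{bounds} and Lemma \ref{Losc},
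\begin{equation}\label{Pix}
\Pi_x=f+\frac\mu agc_x,\qquad\|\Pi\|\le C,\qquad\|\Pi\|_{L^\infty}\le Cd^{1/4}.
\end{equation}

\subsection{Estimates for the averaged system}
The next lemma is the core of the proof. It says that $\Psi=c-\bar\phi$ determines the stress and bounds the energy, up to errors controlled by the dissipation.

\begin{lemma}\label{Lmain}
Let $t\ge1$ and $\eps^2=d^{1/2}\|\Psi\|+d$. Then
\begin{gather}
\|\Psi\|_{W^{1,\infty}}+\|\Psi_x\|+\Big\|\Pi-\frac{\alpha\kappa b}a\Psi\Big\|\le C\eps,\label{closure}\\
\av E\le\frac{\alpha\kappa}{2\rho_+}\Big\|\frac ba\Psi\Big\|^2+C\eps\|\Psi\|+Cd^{1/2}.\label{Eupper}
\end{gather}
\end{lemma}
\begin{proof}
The left sides are bounded, so we may assume that $d$ is small. We may also assume $d>0$: if $d=0$, run the proof with an arbitrarily small positive number in its place.

\smallskip
\noindent\textbf{Step 1:} \emph{The region away from vacuum.}
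Let $\eta=W(0)/4\in(0,p_+)$. By \eqref{bounds}, \eqref{Pi} and \eqref{Pix}, $P\to p_+$ as $x\to\infty$. Let $x_1$ be the largest $x\ge0$ with $P(x)\le\eta$, or $x_1=0$ if there is none. Put $I=(x_1,\infty)$.

On $I$ define $s=p^{-1}(P)$. It takes values in a fixed compact subset of $(0,\infty)$. By \eqref{key} and \eqref{GJ},
\begin{equation}\label{dense}
\int_I\big(\av{G(\rho|s)}+(r-s)^2\big)\le Cd .
\end{equation}
Define $w=h(s)/\mu-(c-\phi_+)$ on $I$, so that $s=S(c+w)$. By \eqref{avg}, $\mu sw_x=f+\mu(r-s)c_x$. Hence $\|w_x\|_{L^2(I)}\le Cd^{1/2}$, while $\|w\|_{L^2(I)}\le C$ by \eqref{bounds}. The number $\eps_1=\sup_I|w|+d^{1/2}$ therefore satisfies
\begin{equation}\label{eps1}
\eps_1^2\le Cd^{1/2}\|w\|_{L^2(I)}+Cd\le Cd^{1/2}.
\end{equation}
Extend $w$ to $[0,x_1]$ by the constant $w(x_1)$. On all of $\R_+$ put $v=c+w$ and $s=S(v)$.

\smallskip
\noindent\textbf{Step 2:} \emph{The region near vacuum.}
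Suppose that $x_1>0$. For small $d$ we have $|\Pi|\le\eta$. By \eqref{Pi},
\[
|c_x|\ge\beta:=(2a\eta/\mu)^{1/2}\quad\text{wherever }P\le2\eta .
\]
Assume that $c_x(x_1)\le-\beta$. Since $c_{xx}$ is bounded, $c(x_1+l)\le c(x_1)-\beta l/2$ for a fixed $l>0$. As $|w|\le\eps_1$ is small, $v(x_1+l)<v(x_1)$. Then $P(x_1+l)\le\eta$, contrary to the choice of $x_1$. So $c_x(x_1)\ge\beta$.

Let $[x_2,x_1]$ be the largest interval ending at $x_1$ on which $P\le2\eta$. On it $c_x\ge\beta$, by continuity. Its length is at most $C$, since $c$ is bounded. Also $P_x\ge f$ there, so $P(x_2)\le\eta+Cd^{1/2}<2\eta$. This forces $x_2=0$. We have shown that
\begin{equation}\label{mono}
x_1\le C,\qquad c_x\ge\beta\ \text{ on }[0,x_1].
\end{equation}

The function $Z=P-p(s)$ vanishes at $x_1$ and satisfies $Z_x=\mu c_x(r-s)+f$ on $(0,x_1)$. By \eqref{key} and \eqref{mono},
\[
\tfrac12(Z^2)_x\ge\mu\beta\av{J(\rho,s)}-Ce-|f||Z| .
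\]
Integrating over $(x,x_1)$ and taking the supremum in $x$, we find
\begin{equation}\label{Z}
\sup_{[0,x_1]}Z^2+\int_0^{x_1}\av{J(\rho,s)}\dd x\le Cd .
\end{equation}
Let $z(x)=\int_x^{x_1}(r-s)\dd x'$ for $x\le x_1$, and $z=0$ on $I$. Insert $r-s=(Z_x-f)/(\mu c_x)$ and integrate by parts. This gives the first of the bounds
\begin{equation}\label{z}
\|z\|_{L^\infty}\le Cd^{1/2},\qquad\int_0^{x_1}|S(c+w)-S(c)|\dd x\le C\eps_1 .
\end{equation}
For the second, take $c$ as the variable of integration and use that $S$ is monotone and locally bounded.

Next we claim that
\begin{equation}\label{Bv}
\int\av{B(\rho,v)}\le Cd^{1/2}.
\end{equation}
The contribution of $I$ is covered by \eqref{dense}. That of $(0,x_1)\cap\{s\ge d^{1/2}\}$ is covered by \eqref{GJ} and \eqref{Z}. The remaining set $I'$ is an interval, because $s$ is nondecreasing on $(0,x_1)$. By \eqref{z}, $\int_{I'}r\le Cd^{1/2}$.

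If $\phi_*=-\infty$, then $s\ge C^{-1}$ and $I'$ is empty. Otherwise $p(s)\le\mu(v-\phi_*)_+s\le Cs$. Moreover $G(\rho)\le p_+$ for $\rho\le\rho_+$, and $G(\rho)\le J(\rho,s)/\rho_+$ for $\rho\ge\rho_+\ge s$. So on $I'$ we have $B(\rho,v)\le C(J(\rho,s)+\rho+s)$, and \eqref{Bv} follows.

\smallskip
\noindent\textbf{Step 3:} \emph{Pointwise bounds.}
Let $y=c_x+\Lambda(c)$. By \eqref{avg} and \eqref{Lam}, $y_x-\Lambda'(c)y=g-a(r-S(c))$. Hence
\[
(y-az)_x-\Lambda'(c)(y-az)=g-a(s-S(c))-a(r-s)\mathbf 1_I+a\Lambda'(c)z .
\]
On $I$, $v$ lies in a fixed compact subset of $(\phi_*,\infty)$, so $|s-S(c)|\le C\eps_1$ there. Together with \eqref{dense} and \eqref{z}, this bounds the $L^1$ norm of the right side on each unit interval by $C\eps_1$. Lemma \ref{Lode} gives $|y|\le C\eps_1$. By \eqref{ell} applied to $c$, we have $\Psi_x+\ell\Psi=y$ with $\Psi(0)=0$. A second use of Lemma \ref{Lode} yields
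\begin{equation}\label{sup}
\|y\|_{L^\infty}+\|\Psi\|_{W^{1,\infty}}\le C\eps_1 .
\end{equation}

\smallskip
\noindent\textbf{Step 4:} \emph{Proof of \eqref{closure}.}
In this step $O(\eps_1)$ refers to the norm of $L^2(I)$. On $I$ the functions $\bar\phi,c,v$ lie in a fixed compact subset of $(\phi_*,\infty)$. Taylor's formula gives
\[
|s-\bar\rho-\sigma(\Psi+w)|\le C\eps_1\big(|\bar\phi-\phi_+|+|\Psi|+|w|\big)=O(\eps_1).
\]
Since $\Psi_{xx}=b\Psi-a(r-\bar\rho)+g$, we obtain
\[
\Psi_{xx}=\varpi+O(\eps_1),\qquad\varpi=\lambda^2\Psi-a\sigma w .
\]
Multiply by $\varpi$ and integrate over $I$. By \eqref{sup} and the bound on $w_x$,
\[
\|\varpi\|_{L^2(I)}^2+\lambda^2\|\Psi_x\|_{L^2(I)}^2\le C\eps_1^2+C\eps_1\big(\|\varpi\|_{L^2(I)}+\|\Psi_x\|_{L^2(I)}\big).
\]
With \eqref{mono} and \eqref{sup} this proves
\begin{equation}\label{wPsi}
\|\Psi_x\|\le C\eps_1,\qquad w=\frac{\lambda^2}{a\sigma}\Psi+O(\eps_1).
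\end{equation}
Returning to \eqref{eps1}, we get $\eps_1^2\le Cd^{1/2}(\|\Psi\|+\eps_1)+Cd$. Thus $\eps_1\le C\eps$.

Now write $\Pi=P-p(S(c))+\frac\mu{2a}y\,(c_x-\Lambda(c))$. The last term has $L^2(\R_+)$ norm at most $C\eps_1$. On $I$,
\[
P-p(S(c))=\mu w\int_0^1S(c+\vartheta w)\dd\vartheta=\mu\rho_+w+O(\eps_1)=\frac{\alpha\kappa b}a\Psi+O(\eps_1),
\]
by \eqref{Lam}, \eqref{wPsi} and \eqref{consts}. On $(0,x_1)$, both $P-p(S(c))=Z+p(S(v))-p(S(c))$ and $\Psi$ are bounded by $C\eps_1$. This proves \eqref{closure}.

\smallskip
\noindent\textbf{Step 5:} \emph{Proof of \eqref{Eupper}.}
The kinetic part of $\av E$ is at most $Cd$. By \eqref{Lam},
\[
|B(\rho,\phi)-B(\rho,c)|\le C|\tilde\phi|\big(|\rho-\rho_+|+|\phi-\phi_+|+|c-\phi_+|\big).
\]
So \eqref{E} and Lemma \ref{Losc} give
\[
\av E\le\int\av{B(\rho,c)}+\frac\mu{2a}\|y\|^2+Cd^{1/2}.
\]
From $y=\lambda\Psi+\Psi_x+(\ell-\lambda)\Psi$ we get $\|y\|\le\lambda\|\Psi\|+C\eps$. Next,
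\[
\av{B(\rho,c)}=\av{B(\rho,v)}+\mu w(r-s)+\mu w\int_0^1\big(s-S(c+\vartheta w)\big)\dd\vartheta .
\]
The first two terms have integrals at most $Cd^{1/2}$, by \eqref{Bv}, \eqref{dense} and \eqref{z}; recall that $w$ is constant on $(0,x_1)$. The third has integral at most $C\eps^2$ over $(0,x_1)$, by \eqref{z}. Over $I$ its integral is at most $\frac{\mu\sigma}2\|w\|_{L^2(I)}^2+C\eps\|w\|_{L^2(I)}$, by Taylor's formula. We conclude with \eqref{wPsi}, the bound $\eps^2\le Cd^{1/2}$ and the identity
\[
\frac{\mu\sigma}2\cdot\frac{\lambda^4}{a^2\sigma^2}+\frac{\mu\lambda^2}{2a}=\frac{\alpha\kappa b^2}{2\rho_+a^2}.\qedhere
\]
\end{proof}

\subsection{Comparison with the heat equation}
Let $K^D$ and $K^N$ be the solution operators at time $1$ of $z_t=\kappa z_{xx}$ on $\R_+$, with Dirichlet and Neumann conditions. They satisfy $(K^Nz)_x=K^Dz_x$, and $(K^Dz)_x=K^Nz_x$ if $z(0)=0$. For $t\ge1$ define
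\[
Y=\av\varphi-\frac1\alpha\av m,\qquad V=K^DY-\int_0^xn_L\dd x',\qquad\Xi=\frac ba\Psi-n_L .
\]

\begin{lemma}\label{Lheat}
For $T\ge1$,
\begin{equation}\label{heat}
\sup_{1\le t\le T}\|V\|^2+\int_1^T\|\Xi\|^2\dd t\le C+C\int_1^Td^{1/2}\|\Psi\|\dd t+C\Big(\int_1^Td^{2/3}\dd t\Big)^{3/2}.
\end{equation}
In particular, the left side is $o(T^{1/2})$ as $T\to\infty$.
\end{lemma}
\begin{proof}
Since $\sqrt\rho\le C+C|\rho-\rho_+|$, the momentum is bounded in $L^1+L^2$. Hence $V(1)=K^D(Y(1)-\varphi_0)$ is bounded in $H_0^1$. By the definition of $f$ and \eqref{Pix},
\[
\alpha Y_t=\int_t^{t+1}(\theta'-\alpha\theta)m\dd\tau=\Pi_x-F,\qquad F=\frac\mu agc_x+\mu\av{(\rho-\rho_+)\tilde\phi_x}.
\]
By \eqref{mk}, $\|Y_t\|+\|\av m\|\le Cd^{1/2}$, so $V$ is locally Lipschitz in $t$ with values in $H_0^1$. By Lemma \ref{Losc}, $\|F\|_{L^1}\le Cd^{1/2}$.

We have $a(r-\bar\rho)=b\Psi-\Psi_{xx}+g$ and
\[
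\|K^N\Psi-\Psi\|+\|K^N\Psi_{xx}\|\le C\big(\|\Psi_x\|+|\Psi_x(0)|\big).
\]
Therefore \eqref{closure} gives, with $O(\eps)$ measured in $L^2$,
\begin{align*}
V_x&=K^N(r-\bar\rho)-\alpha^{-1}(K^D\av m)_x-n_L=\Xi+O(\eps),\\
V_t&=(\alpha^{-1}K^N\Pi-\kappa n_L)_x-\alpha^{-1}K^DF=(\kappa V_x+O(\eps))_x-\alpha^{-1}K^DF .
\end{align*}
Multiply the second equation by $V$. Using $\|V\|_{L^\infty}^2\le2\|V\|\|V_x\|$ and Young's inequality, we get
\[
\ddt\|V\|^2+\kappa\|V_x\|^2\le C\eps^2+Cd^{2/3}\|V\|^{2/3}.
\]
Integration and Young's inequality give \eqref{heat}. Since $d\in L^1(0,\infty)$, we have $\int_1^Td^{1/2}\dd t=o(T^{1/2})$ and $\int_1^Td^{2/3}\dd t=o(T^{1/3})$. As $\|\Psi\|\le C$, the last assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
\emph{Part} (i). Let $T\ge4$ and $A=1+\sup_{t\le T}tE(t)$. By \eqref{dint} and H\"older's inequality on dyadic intervals,
\[
\int_1^Td^{2/3}\dd t\le C\sum_{j\ge0}2^{j/3}\min\{1,2^{-j}A\}^{2/3}\le CA^{1/3},\qquad\int_{t/2}^td^{1/2}\dd t'\le A^{1/2}\quad(t\le T).
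\]
Also $\int_1^Td^{1/2}\|\Psi\|\dd t\le C(\int_1^T\|\Psi\|^2\dd t)^{1/2}$. So \eqref{heat} gives
\[
\int_1^T\|\Psi\|^2\dd t\le CT\omega(T)+CA^{1/2}.
\]
By \eqref{Eupper}, $\av E\le C\|\Psi\|^2+Cd^{1/2}$. Since $E$ is nonincreasing, for $4\le t\le T$ we get
\[
\Big(\frac t2-1\Big)E(t)\le\int_{t/2}^{t-1}\av E\dd t'\le CT\omega(T)+CA^{1/2}.
\]
Hence $A\le CT\omega(T)$, and $E(T)\le C\omega(T)$. For $T\le4$ this bound is trivial. Lemma \ref{Lcoer} completes the proof of (i).

\smallskip
\emph{Part} (ii). Now $\|n_L-\Gamma\|=o(t^{-1/4})$ and $\|\Gamma\|^2=M_0^2(2\pi\kappa t)^{-1/2}$. For $0<\vartheta<1$, \eqref{Eupper} and Lemma \ref{Lheat} give
\[
\big((1-\vartheta)t-1\big)E(t)\le\int_{\vartheta t}^t\av E\dd t'\le\frac{\alpha\kappa}{2\rho_+}\int_{\vartheta t}^t\|\Gamma\|^2\dd t'+o(t^{1/2}).
\]
Letting $t\to\infty$ and then $\vartheta\to1$, we obtain
\begin{equation}\label{limsup}
E(t)\le\frac{\alpha\kappa}{2\rho_+}\|\Gamma\|^2+o(t^{-1/2}).
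\end{equation}
Next, $\|\varphi(t)-Y(t)\|\le C$ by \eqref{mk}, and $\|\Gamma-K^N\Gamma\|\le C\|\Gamma_x\|=O(t^{-3/4})$. Thus
\begin{equation}\label{weak}
\int\Gamma(n-n_L)=\int(\Gamma-K^N\Gamma)n-\int\Gamma_x\big(V+K^D(\varphi-Y)\big)=o(t^{-1/2}).
\end{equation}

We turn \eqref{limsup} and \eqref{weak} into strong convergence. Put $w_*=\frac{\lambda^2}{b\sigma}\Gamma=O(t^{-1/2})$ and $y=\phi_x+\Lambda(\phi)=\Phi_x+\ell\Phi$. By (i), $\|\Phi\|_1=O(t^{-1/4})$. We have
\[
B(\rho,\phi+w_*)=B(\rho,\phi)-\mu w_*n+\mu w_*\int_0^1\big(S(\phi+\vartheta w_*)-S(\bar\phi)\big)\dd\vartheta .
\]
Use \eqref{weak}, the continuity of $S$ on $(0,X)$, and Taylor's formula on $(X,\infty)$. This gives
\[
\int B(\rho,\phi+w_*)=\int B(\rho,\phi)-\mu\int w_*\Gamma+\mu\sigma\int w_*\Big(\Phi+\frac{w_*}2\Big)+o(t^{-1/2}).
\]
An integration by parts and \eqref{ell} give $\int w_*y=\lambda\int w_*\Phi+o(t^{-1/2})$. Since $\frac{a\lambda}b\Gamma=\frac{a\sigma}\lambda w_*$, these two relations and \eqref{consts} yield
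\[
\int\Big(\frac{m^2}{2\rho}+B(\rho,\phi+w_*)\Big)+\frac\mu{2a}\Big\|y-\frac{a\lambda}b\Gamma\Big\|^2=E-\frac{\alpha\kappa}{2\rho_+}\|\Gamma\|^2+o(t^{-1/2}).
\]
The left side is nonnegative. By \eqref{limsup}, both sides are $o(t^{-1/2})$. This proves \eqref{Elimit} and the claim about $m$.

The function $\Omega=\Phi-\frac ab\Gamma$ satisfies $\|\Omega_x+\ell\Omega\|+|\Omega(0)|=o(t^{-1/4})$. So $\|\Omega\|_1=o(t^{-1/4})$ by Lemma \ref{Lode}, and in particular $\|\Phi\|_{L^\infty}=o(t^{-1/4})$. Finally, \eqref{GJ} and Taylor's formula give, in $L^2(X,\infty)$,
\[
n=S(\phi+w_*)-S(\bar\phi)+o(t^{-1/4})=\sigma(\Phi+w_*)+o(t^{-1/4})=\Gamma+o(t^{-1/4}).
\]
This proves \eqref{profile}. \qed

\section{Global existence}\label{sec5}

\subsection{Proof of Theorem \ref{T3}}
We use the viscosity method. Let $\pi(\rho)=\int_0^\rho\sqrt{p'(s)}\,s^{-1}\dd s$. The weak entropies of the isentropic Euler equations are
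\[
\eta^\psi(\rho,m)=\rho\int_{-1}^1\psi\big(u+\zeta\pi(\rho)\big)(1-\zeta^2)^{\frac{3-\gamma}{2(\gamma-1)}}\dd\zeta,\qquad\psi\in C^2(\R),
\]
with fluxes $q^\psi$. We need two known facts, valid for all $\gamma>1$ \cite{DiPerna,LPT,LPS}.
\begin{itemize}
\item[(a)] $\eta^\psi$ is convex if $\psi$ is convex. The mechanical energy $\eta^*=\frac{m^2}{2\rho}+\frac{K\rho^\gamma}{\gamma-1}$ corresponds to a positive multiple of $\psi(s)=s^2$.
\item[(b)] Suppose that $0\le\rho^\eps\le C$, $|m^\eps|\le C\rho^\eps$, and that $\eta^\psi(\rho^\eps,m^\eps)_t+q^\psi(\rho^\eps,m^\eps)_x$ is precompact in $H^{-1}_{\rm loc}$ for all $\psi$. Then a subsequence of $(\rho^\eps,m^\eps)$ converges a.e.
\end{itemize}

\smallskip
\noindent\textbf{Step 1:} \emph{Approximate solutions.}
Let $\Delta$ be the Dirichlet Laplacian on $\R_+$ and $\hat\phi=\phi_++(\phi_--\phi_+)e^{-\sqrt b\,x}$. For $\rho$ bounded on bounded time intervals, the third equation has the solution
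\[
\phi=\hat\phi+e^{t(\Delta-b)}(\phi_0-\hat\phi)+\phi^{(1)},\qquad\phi^{(1)}=a\int_0^te^{(t-s)(\Delta-b)}(\rho-\rho_+)\dd s .
\]
Here $|(\phi-\phi^{(1)})_x|\le C_0$. The function $\|\phi^{(1)}_x(t)\|_{L^\infty}$ is continuous, vanishes at $t=0$, and satisfies
\begin{equation}\label{duh}
\|\phi_x^{(1)}(t)\|_{L^\infty}\le C\sup_{s\le t}\|\rho(s)-\rho_+\| .
\end{equation}
Put $L(t)=C_0+1+C_1e^{C_1t}$, with $C_1$ to be fixed in Step 3. Let $F[\rho]$ be $\phi_x$ truncated at $\pm L(t)$, extended oddly in $x$ and by zero for $t<0$. Let $F^\eps$ be the mollification at scale $\eps$, with an even kernel, of $F[\rho](x,t-2\eps)$.

Extend $\rho_0$ evenly and $m_0$ oddly, mollify them, and add $\eps$ to the density. With these data we solve, on $\R$,
\[
\rho_t+m_x=\eps\rho_{xx},\qquad m_t+\Big(\frac{m^2}\rho+p\Big)_x=\eps m_{xx}+\mu\rho F^\eps-\alpha m .
\]
Because of the delay, $F^\eps$ is a known smooth function on each successive time interval of length $\eps$. The Riemann invariants $R_\pm=\pi(\rho)\pm u$ satisfy
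\[
\Big(\partial_t+\Big(u\pm\sqrt{p'}-2\eps\frac{\rho_x}\rho\Big)\partial_x-\eps\partial_x^2\Big)R_\pm=-\eps\Big(\pi''+\frac{2\pi'}\rho\Big)\rho_x^2\pm\mu F^\eps+\frac\alpha2(R_\mp-R_\pm).
\]
This system is cooperative and $\pi''+2\pi'/\rho>0$. The maximum principle gives $\pi(\rho)+|u|\le C+\mu tL(t)$. The density solves a linear parabolic equation with bounded drift $u$, so it has a positive lower bound on bounded time intervals, by the Gaussian bounds of \cite{Aronson}. The smooth solution is therefore global. By uniqueness, $\rho$ is even and $m$ is odd.

\smallskip
\noindent\textbf{Step 2:} \emph{The limit $\eps\to0$.}
Every entropy pair satisfies
\[
\eta_t+q_x=\eps\eta_{xx}-\eps\nabla^2\eta\big[(\rho_x,m_x),(\rho_x,m_x)\big]+\eta_m(\mu\rho F^\eps-\alpha m).
\]
The choice $\eta=\eta^*$ bounds $\eps(\rho^{\gamma-2}\rho_x^2+\rho u_x^2)$ in $L^1_{\rm loc}$. By (a), $\pm\nabla^2\eta^\psi\le C\nabla^2\eta^*$ on the relevant range. So for $\eta^\psi$ the last two terms are bounded in $L^1_{\rm loc}$.

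As in \cite{LPS}, test the density equation with $\chi^2\min\{\rho,\nu\}$, where $\chi(x,t)$ is a cutoff and $\nu>0$. Since $|m|\le C\rho$, this gives
\[
\eps^2\iint\chi^2\rho_x^2\mathbf 1_{\rho<\nu}\dd x\dd t\le C(\eps\nu+\nu^2).
\]
The corresponding integral over $\{\rho\ge\nu\}$ is at most $C_\nu\eps$. Hence $\eps\rho_x\to0$ in $L^2_{\rm loc}$. As $|\partial_x\eta^\psi|\le C(|\rho_x|+\rho|u_x|)$, we get $\eps\,\partial_x^2\eta^\psi\to0$ in $H^{-1}_{\rm loc}$.

The entropy productions are thus bounded in $W^{-1,\infty}_{\rm loc}$, and each is the sum of a precompact family in $H^{-1}_{\rm loc}$ and a bounded family in $L^1_{\rm loc}$. By Murat's lemma \cite{Murat} they are precompact in $H^{-1}_{\rm loc}$. By (b), a subsequence converges a.e. The formula for $\phi$ then gives $F^\eps\to F[\rho]$ in $L^1_{\rm loc}$.

The limit solves the first two equations with $F[\rho]$ in place of $\phi_x$. Since $G$ differs from $K\rho^\gamma/(\gamma-1)$ by an affine function, it also satisfies
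\begin{equation}\label{ent}
\Big(\frac{m^2}{2\rho}+G(\rho)\Big)_t+q_x\le\mu mF[\rho]-\alpha\frac{m^2}\rho,\qquad q=m\Big(\frac{u^2}2+h(\rho)\Big),
\end{equation}
with the given initial values. By symmetry, the continuity equation and \eqref{ent} hold on $\R_+$ for test functions that need not vanish at $x=0$, with no boundary term.

\smallskip
\noindent\textbf{Step 3:} \emph{Removing the truncation.}
Suppose that $F[\rho]=\phi_x$ on $[0,T]$. Let $\mathfrak e$ be the integrand of $\cF$ and $\check\phi=\phi-\phi_+$. For each $\nu>0$, parabolic regularity shows that $\phi_t$ and $\phi_{xx}$ are square integrable on $\R_+\times(0,T)$ with the weight $e^{-\nu x}$. Multiply the third equation by $\frac\mu a\phi_t$ and the first by $-\mu\check\phi$, and add the results to \eqref{ent}. We get
\begin{equation}\label{local}
\mathfrak e_t+\Big(q-\mu m\check\phi-\frac\mu a\phi_t\phi_x\Big)_x+\alpha\frac{m^2}\rho+\frac\mu a\phi_t^2\le0,
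\end{equation}
again with no boundary term.

Since $\gamma\ge2$, we have $G\ge C^{-1}(\rho-\rho_+)^2$. So for a fixed large $C_*$,
\[
\mathfrak e_1:=\mathfrak e+C_*\check\phi^2\sim\frac{m^2}\rho+G(\rho)+\check\phi^2+\phi_x^2 .
\]
The flux in \eqref{local} is bounded by $C_{T,L}(\mathfrak e_1+\phi_t^2)$, and $C_*(\check\phi^2)_t\le\frac\mu{2a}\phi_t^2+C\mathfrak e_1$. Test with $e^{-\nu x}$, apply Gronwall's inequality, and let $\nu\to0$. This gives
\[
\int\mathfrak e_1(t)+\int_0^t\|\phi_\tau\|^2\dd\tau\le Ce^{Ct},
\]
with $C$ independent of $L$ and $T$. The flux is now integrable. The same test function in \eqref{local} then gives Definition \ref{def}(3) on $[0,T]$.

By \eqref{duh}, $\|\phi_x^{(1)}(t)\|_{L^\infty}\le C_1e^{C_1t}$ on $[0,T]$ for some $C_1$ independent of $L$ and $T$. With this choice of $C_1$, we have $C_0+\|\phi_x^{(1)}(t)\|_{L^\infty}\le L(t)-1$ on $[0,T]$. By continuity the truncation is never active. \qed

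\subsection{Energy estimates for classical solutions}
Assume the hypotheses of Theorem \ref{T4}. Local existence and uniqueness follow from the standard iteration between the heat equation and a linear hyperbolic problem; compare \cite[Proposition 4.1]{HPWZ}. Indeed, let $(n,m)\in\bigcap_{j\le2}C^j([0,T];H^{2-j})$. The heat equation with compatible data gives
\[
\Phi\in\bigcap_{j\le2}C^j([0,T];H^{4-2j}),\qquad \Phi_{xtt}\in L^2(0,T;L^2).
\]
So the source term of the system for $(n,m)$ lies in $H^2(\R_+\times(0,T))$. The boundary is noncharacteristic, with speeds $\pm\sqrt{p'(\rho)}$, and the condition $m=0$ determines the incoming wave. For such $2\times2$ systems, with compatible data, the linear problem is well posed in the class above \cite{IL}, and the source enters the estimate through a time integral. The iteration therefore converges on a time interval that depends only on $N(0)$ and $\inf\rho_0$.

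We now derive \emph{a priori} estimates, assuming $N\le\eps_0$ on $[0,T]$ with $\eps_0$ small. Then $\frac{\mathrm d}{\mathrm dt}E=-\cD$, and $E\sim\|n\|^2+\|m\|^2+\|\Phi\|_1^2$ by \eqref{E} and Lemma \ref{Lcoer}. Put $\Theta=\phi_t$.

\begin{lemma}\label{LH}
There is a functional $\cH\sim\|m\|_2^2+\|m_t\|_1^2+\|m_{tt}\|^2+\|\Theta\|_2^2+\|\Theta_t\|^2$ such that
\begin{equation}\label{H}
N^2\sim E+\cH,\qquad\ddt\cH+C^{-1}\cH\le C\|m\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Denote the sum of norms in the statement by $\cH_0$. We have
\begin{equation}\label{Theta}
\Theta_t-\Theta_{xx}+b\Theta=-am_x,\qquad\Theta|_{x=0}=0 .
\end{equation}
Hence, for $j=0,1$,
\begin{equation}\label{Thetaj}
\ddt\|\partial_t^j\Theta\|^2+C^{-1}\|\partial_t^j\Theta\|_1^2\le C\|\partial_t^jm\|^2 .
\end{equation}

Let $A=(p'(\rho)-u^2)/\bar\rho$ and $\mathcal Lz=z_{tt}+\alpha z_t+2uz_{xt}-\bar\rho(Az_x)_x$. Differentiate the momentum equation in $t$ and use $h'(\bar\rho)\bar\rho_x=\mu\bar\phi_x$. This gives
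\begin{align}
\mathcal Lm&=\mu\rho\Theta_x-2u_xm_t+\big[\bar\rho_x(A-h'(\bar\rho))-\mu\Phi_x\big]m_x,\label{wave}\\
\mathcal Lm_t&=(\mathcal Lm)_t-2u_tm_{xt}+\bar\rho(A_tm_x)_x .\notag
\end{align}
The coefficient in square brackets is $O(N)$, however large $\bar\rho_x$ is. Its time derivative and $u,u_x,u_t,A_t$ are also $O(N)$ in $L^\infty$, while $u_{xt}$ and $A_{xt}$ are $O(N)$ in $L^2$. Therefore
\[
\|\mathcal L\partial_t^jm\|^2\le C\|\partial_t^j\Theta_x\|^2+CN^2\cH_0\qquad(j=0,1).
\]

For $z$ vanishing at $x=0$, put
\[
\cW[z]=\frac12\int\Big(\frac{z_t^2+\alpha zz_t+\frac12\alpha^2z^2}{\bar\rho}+Az_x^2\Big)\sim\|z\|_1^2+\|z_t\|^2 .
\]
Multiplying $\mathcal Lz$ by $(z_t+\frac\alpha2z)/\bar\rho$ and integrating by parts, we get
\[
\ddt\cW[z]+\frac\alpha2\int\Big(\frac{z_t^2}{\bar\rho}+Az_x^2\Big)\le C\|\mathcal Lz\|\cW[z]^{1/2}+CN\cW[z].
\]
Apply this to $m$, and to the difference quotients of $m$ in time, which converge to $m_t$. For $j=0,1$ we obtain
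\begin{equation}\label{mj}
\ddt\cW[\partial_t^jm]+C^{-1}\cW[\partial_t^jm]\le C\big(\|\partial_t^j\Theta_x\|^2+\|\partial_t^jm\|^2+N^2\cH_0\big).
\end{equation}
Set $\cH=l^3\|\Theta\|^2+l^2\cW[m]+l\|\Theta_t\|^2+\cW[m_t]$. Equations \eqref{Theta} and \eqref{wave} recover $\|\Theta\|_2$ and $\|m_{xx}\|$, so $\cH\sim\cH_0$. For $l$ large and then $\eps_0$ small, \eqref{Thetaj} and \eqref{mj} give the differential inequality in \eqref{H}.

The equations give $E+\cH\le CN^2$. For the converse, use
\[
\big(p(\rho)-p(\bar\rho)\big)_x=\mu(\rho\Phi_x+n\bar\phi_x)-m_t-\alpha m-\Big(\frac{m^2}\rho\Big)_x,\qquad\Phi_{xx}=\Theta+b\Phi-an .
\]
These bound in turn $\|\Phi\|_2$, $\|n\|_1$, $\|n\|_2$ and $\|\Phi\|_4$ by $C(E+\cH)^{1/2}$.
\end{proof}

Since $\|m\|^2\le C\min\{E,\cD\}$, \eqref{H} implies, for $0\le s\le t\le T$,
\begin{equation}\label{Nbound}
N(t)^2+\int_s^t\cH\dd\tau\le CN(s)^2,\qquad N(t)^2\le Ce^{-t/C}N(0)^2+CE(t/2).
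\end{equation}

\begin{lemma}\label{Lmono}
For $0\le s\le t\le T$ we have $\cH(t)\le C\cH(s)$.
\end{lemma}
\begin{proof}
Put $w=h(\rho)/\mu-(\phi-\phi_+)$. Then
\begin{equation}\label{wx}
\frac1\rho\Big(m_t+\alpha m+\Big(\frac{m^2}\rho\Big)_x\Big)+\mu w_x=0,\qquad\mu w_t=-h'(\rho)m_x-\mu\Theta .
\end{equation}
Differentiating the first relation in $t$ gives
\[
\frac{m_{tt}+\alpha m_t}\rho+\mu w_{xt}=-\frac{m_x}{\rho^2}\Big(m_t+\alpha m+\Big(\frac{m^2}\rho\Big)_x\Big)-\frac1\rho(2um_t+u^2m_x)_x .
\]
Multiply this by $m_t+\frac\alpha2m$ and \eqref{Theta} by $\frac\mu a(\Theta_t+\frac\alpha2\Theta)$. Add the results and integrate by parts, also in the last term on the right. We find
\[
\ddt\cH_1+\frac\alpha2\Big(\int\frac{m_t^2}\rho+Q\Big)\le C\cH\big(\|m_t\|+\|m_x\|\big),
\]
where
\begin{align*}
Q&=\int\Big(h'(\rho)m_x^2+2\mu m_x\Theta+\frac\mu a(\Theta_x^2+b\Theta^2)\Big),\\
\cH_1&=\int\frac{m_t^2+\alpha mm_t+\frac12\alpha^2m^2}{2\rho}+\frac Q2+\frac{\alpha\mu}{4a}\|\Theta\|^2 .
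\end{align*}
We have $h'(\bar\rho)S'(\bar\phi)=\mu$ and $\Lambda'(\bar\phi)^2-\Lambda'(\bar\phi)_x=b-aS'(\bar\phi)$. Hence
\[
Q=\int\Big(h'(\bar\rho)\big(m_x+S'(\bar\phi)\Theta\big)^2+\frac\mu a\big(\Theta_x+\Lambda'(\bar\phi)\Theta\big)^2\Big)+O(N)\|m_x\|^2 .
\]
By Lemma \ref{Lode}, $Q\sim\|m_x\|^2+\|\Theta\|_1^2$. So $\frac{\mathrm d}{\mathrm dt}\cH_1\le C\cH^2$ and $C^{-1}\|m\|^2\le\cH_1\le C\cH$. With \eqref{H} we obtain
\[
\cH(t)\le\cH(s)+C\sup_{[s,t]}\|m\|^2\le C\cH(s)+C\int_s^t\cH^2\dd\tau .
\]
Gronwall's inequality and \eqref{Nbound} finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
For $\delta_0$ small, \eqref{Nbound} closes the assumption $N\le\eps_0$. So the solution is global and $N(t)\le CN(0)$. It is a weak solution, and $\omega(t/2)\le2\omega(t)$. Theorem \ref{T2} and \eqref{Nbound} give $N(t)^2\le C\omega(t)$. By Lemma \ref{Lmono},
\[
\cH(t)\le\frac Ct\int_{t/2}^t\cH\dd\tau\le\frac{C\omega(t)}t .
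\]
We have $\|w\|\le CN$, and $\|w_x\|\le C\cH^{1/2}$ by \eqref{wx}. Thus
\[
\|(w,m,\Theta)\|_{L^\infty}^2\le CN\cH^{1/2}\le Ct^{-1/2}\omega(t).
\]
Finally $\rho=S(\phi+w)$, and $y=\phi_x+\Lambda(\phi)$ solves
\[
y_x-\Lambda'(\phi)y=\Theta-a\big(S(\phi+w)-S(\phi)\big).
\]
Lemma \ref{Lode}, applied to this equation and to \eqref{ell}, gives $\|\Phi\|_{L^\infty}\le C\|(w,\Theta)\|_{L^\infty}$. Since $|n|\le C(|\Phi|+|w|)$, \eqref{smoothrate} follows. \qed

\begin{thebibliography}{99}
\bibitem{Ambrosi} D. Ambrosi, F. Bussolino and L. Preziosi, \emph{A review of vasculogenesis models}, J. Theoret. Med. 6 (2005), 1--19.
\bibitem{Aronson} D. G. Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa 22 (1968), 607--694.
\bibitem{BCR} F. Berthelin, D. Chiron and M. Ribot, \emph{Stationary solutions with vacuum for a one-dimensional chemotaxis model with nonlinear pressure}, Commun. Math. Sci. 14 (2016), 147--186.
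\bibitem{CWW} Q. Chen, H. Wang and G. Wu, \emph{On instability and stability of a quasi-linear hyperbolic-parabolic model for vasculogenesis}, arXiv:2210.09497.
\bibitem{CHS} T. Crin-Barat, Q. He and L.-Y. Shou, \emph{The hyperbolic-parabolic chemotaxis system for vasculogenesis: global dynamics and relaxation limit toward a Keller--Segel model}, arXiv:2201.06512.
\bibitem{DiPerna} R. J. DiPerna, \emph{Convergence of the viscosity method for isentropic gas dynamics}, Comm. Math. Phys. 91 (1983), 1--30.
\bibitem{DS} C. Di Russo and A. Sepe, \emph{Existence and asymptotic behavior of solutions to a quasi-linear hyperbolic-parabolic model of vasculogenesis}, SIAM J. Math. Anal. 45 (2013), 748--776.
\bibitem{Gamba} A. Gamba et al., \emph{Percolation, morphogenesis, and Burgers dynamics in blood vessels formation}, Phys. Rev. Lett. 90 (2003), 118101.
\bibitem{HPWZ} G. Hong, H. Peng, Z.-A. Wang and C. Zhu, \emph{Nonlinear stability of phase transition steady states to a hyperbolic-parabolic system modeling vascular networks}, J. London Math. Soc. (2) 103 (2021), 1480--1514; arXiv:2011.07258.
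\bibitem{HL} L. Hsiao and T.-P. Liu, \emph{Convergence to nonlinear diffusion waves for solutions of a system of hyperbolic conservation laws with damping}, Comm. Math. Phys. 143 (1992), 599--605.
\bibitem{HMP} F. Huang, P. Marcati and R. Pan, \emph{Convergence to the Barenblatt solution for the compressible Euler equations with damping and vacuum}, Arch. Ration. Mech. Anal. 176 (2005), 1--24.
\bibitem{IL} T. Iguchi and D. Lannes, \emph{Hyperbolic free boundary problems and applications to wave-structure interactions}, Indiana Univ. Math. J. 70 (2021), 353--464.
\bibitem{Lee} W. Lee, \emph{Shock-type singularity of the hyperbolic-parabolic chemotaxis system}, arXiv:2501.09656.
\bibitem{LW} P. G. LeFloch and M. Westdickenberg, \emph{Finite energy solutions to the isentropic Euler equations with geometric effects}, J. Math. Pures Appl. 88 (2007), 389--429.
\bibitem{LPS} P.-L. Lions, B. Perthame and P. E. Souganidis, \emph{Existence and stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in Eulerian and Lagrangian coordinates}, Comm. Pure Appl. Math. 49 (1996), 599--638.
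\bibitem{LPT} P.-L. Lions, B. Perthame and E. Tadmor, \emph{Kinetic formulation of the isentropic gas dynamics and $p$-systems}, Comm. Math. Phys. 163 (1994), 415--431.
\bibitem{LPW1} Q. Liu, H. Peng and Z.-A. Wang, \emph{Asymptotic stability of diffusion waves of a quasi-linear hyperbolic-parabolic model for vasculogenesis}, SIAM J. Math. Anal. 54 (2022), 1313--1346.
\bibitem{LPW2} Q. Liu, H. Peng and Z.-A. Wang, \emph{Convergence to nonlinear diffusion waves for a hyperbolic-parabolic chemotaxis system modelling vasculogenesis}, J. Differential Equations 314 (2022), 251--286.
\bibitem{Modica} L. Modica, \emph{The gradient theory of phase transitions and the minimal interface criterion}, Arch. Ration. Mech. Anal. 98 (1987), 123--142.
\bibitem{Murat} F. Murat, \emph{L'injection du c\^one positif de $H^{-1}$ dans $W^{-1,q}$ est compacte pour tout $q<2$}, J. Math. Pures Appl. 60 (1981), 309--322.
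\bibitem{PZ} H. Peng and K. Zhao, \emph{On a hyperbolic-parabolic chemotaxis system}, Math. Biosci. Eng. 20 (2023), 7802--7827.
\bibitem{Serre} D. Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.
\bibitem{Zhang} N. Zhang, \emph{Boundary effect on asymptotic behaviour of solution to the hyperbolic-parabolic chemotaxis system}, arXiv:2509.19828.
\end{thebibliography}
\end{document}
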